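\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{stmt}{}[section]
\newenvironment{lemma}{\begin{stmt}{\bf Lemma.}}{\end{stmt}}
\newenvironment{theorem}{\begin{stmt}{\bf Theorem.}}{\end{stmt}}
\newenvironment{proposition}{\begin{stmt}{\bf Proposition.}}{\end{stmt}}
\newenvironment{definition}{\begin{stmt}{\bf Definition.}}{\end{stmt}}
\newenvironment{conjecture}{\begin{stmt}{\bf Conjecture.}}{\end{stmt}}
\newenvironment{remark}{\begin{stmt}{\bf Remark.}\rm}{\end{stmt}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\DeclareMathOperator{\ord}{ord}

\title[Birational stability of orbifold cotangent bundles]
{A SHORT PROOF OF THE BIRATIONAL STABILITY OF ORBIFOLD COTANGENT BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} We give a short proof of the main theorem of F.~Campana's
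article \cite{Ca10}, under the hypotheses made there: for any smooth
projective orbifold, the invariants $\nu_{++}$ and $\kappa_{++}$ equal the
Kodaira dimension of the base of the orbifold `rational quotient'. All
rational coefficients in $[0,1]$ are allowed.

The rational quotient is constructed in the course of the proof, as the
smallest subfield of $\C(X)$ which carries all pseudo-effective
differential forms. Neither weak positivity of direct images, nor the
$C_{n,m}^{orb}$ conjecture, nor stability with respect to movable classes
is needed.

\tableofcontents

\section{\bf Introduction.}

Let $(X\vert\Delta)$ be a `smooth orbifold': $X$ is a connected complex
projective manifold of dimension $n$, and $\Delta=\sum a_E.E$ is a
$\Q$-divisor with simple normal crossings support and $0\le a_E\le1$. For a
$\Q$-divisor $D$, we write $h^0(D)$ for $h^0(X,\lfloor D\rfloor)$, and:
$$\kappa(D):=\limsup_{m\to\infty}\frac{\log h^0(mD)}{\log m},\qquad
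\nu(D):=\sup_A\,\limsup_{m\to\infty}\frac{\log h^0(mD+A)}{\log m}.$$
Here $A$ runs through all divisors (equivalently, all ample ones), and one
may restrict to sufficiently divisible $m$. Recall that $\nu(D)\ge0$ iff $D$
is pseudo-effective (`psef'), and that a nef divisor with $\nu=0$ is
numerically trivial (\cite[Ch.~V]{Na}). We put
$\kappa(X\vert\Delta):=\kappa(K_X+\Delta)$. `General' means: outside a
countable union of proper subvarieties.

\begin{definition}
Let $L\subset\Omega^p_X$, $p>0$, be a rank-one subsheaf, and let $L_m$ be
the saturation of its $m$-th power in the sheaf
$S^m\Omega^p(X\vert\Delta)$. Replacing $mD$ by $L_m$ in the two formulas
above, and taking the supremum over $p$ and $L$, we get
$\kappa_{++}(X\vert\Delta)$ and $\nu_{++}(X\vert\Delta)$.

We denote by $\kappa_+(X\vert\Delta)$ the maximum of the Kodaira dimensions
of the orbifold bases, on neat models, of the fibrations
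$X\dashrightarrow Y$.
\end{definition}

The sheaves $S^m\Omega^p$, orbifold bases and neat models are recalled in
\S2. A point has $\kappa=\kappa_+=\kappa_{++}=\nu_{++}=-\infty$, by
convention.

The three statements below are among the hypotheses of Campana's theorem
(\cite[4.1 and 6.1]{Ca10}). {\it They are assumed throughout.}

\begin{conjecture}\label{hyp}
Let $(X\vert\Delta)$ be a projective log-canonical (lc) pair.

{\rm(A)} $\nu(K_X+\Delta)=\kappa(K_X+\Delta)$.

{\rm(M)} Some sequence $s:X\dashrightarrow X'$ of divisorial contractions
and flips ends with a pair $(X'\vert\Delta':=s_*\Delta)$ which either has
$K_{X'}+\Delta'$ nef, or has a fibration $X'\to Z$ with Fano orbifold fibres
of positive dimension.

{\rm(S)} If $K_X+\Delta\equiv0$, and if $C$ is a general complete
intersection curve of large degree for some polarisation, the subsheaves of
$S^m\Omega^p(X\vert\Delta)_{\vert C}$ have degree at most $0$.
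\end{conjecture}

Statement (S) has since been proved by Campana and P\u aun \cite{CP15}, and a
proof of log abundance is announced in \cite{OAI}. We use neither text.

\begin{theorem}\label{main} {\rm(\cite[3.4 and 6.6]{Ca10})}
Assume \ref{hyp}. Every smooth orbifold $(X\vert\Delta)$ has a birationally
unique fibration $r^*:X\dashrightarrow R^*$ such that, on a neat model:

1. The general orbifold fibre has $\kappa_+=-\infty$.

2. The orbifold base $(R^*\vert\Delta_{R^*})$ has $\kappa\ge0$, or is a
point.

\noindent For this fibration:
$$\nu_{++}(X\vert\Delta)=\kappa_{++}(X\vert\Delta)=\kappa_+(X\vert\Delta)
=\kappa(R^*\vert\Delta_{R^*}).$$
\end{theorem}

In \cite{Ca10}, the map $r^*$ is obtained from $C_{n,m}^{orb}$, itself
deduced from (A) and weak positivity. It is then written as a tower of Fano
fibrations, whose fibres are claimed to have $\nu_{++}=-\infty$. This claim
(\cite[6.9]{Ca10}) fails when the coefficient $1$ occurs: on $\mathbb P^2$,
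the form $d\log(x/y)$ is logarithmic along the two lines $xy=0$. The example
is Campana's own, see \cite[\S1]{Ca16}.

The complete proof known to us combines (A) with \cite{CP19} and
\cite[\S9]{Ca16}. These articles obtain more, namely a numerical version
free of any conjecture. They rely on the duality between psef divisors and
movable curves, on the tensor product theorem for movable classes, on
orbifold weak positivity, and on the gluing of movable classes along a tower
of fibrations.

None of these four tools is needed for Theorem \ref{main}. We attach a
$\Q$-divisor $D(\omega)$ to each rational form $\omega$. If $K_X+\Delta$ is
not psef, (M) and (S) give covering curves on which $K_X+\Delta$ is negative
and {\it every} $D(\omega)$ is nonpositive (Lemma \ref{curves}). These curves
serve twice:

$\bullet$ They force all psef forms to come from a proper subfield of
$\C(X)$. An induction on $n$, which requires no information about the
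fibres, then computes $\nu_{++}$.

$\bullet$ They give in a few lines the additivity statement which identifies
the resulting field with $\C(R^*)$ (Lemma \ref{add}).

Besides \ref{hyp} and the basic facts of birational geometry, we quote only
the classical theorem on tensor products of semistable sheaves on a
polarised variety.

\section{\bf The divisor of a differential form.}

Let $\K:=\C(X)$ and $V:=\Omega^1_{\K/\C}$. A `form' is a nonzero element of
some $\wedge^pV$, $p\ge0$. A `subfield' $k\subset\K$ always contains $\C$ and
is algebraically closed in $\K$; subfields thus correspond to fibrations
$X\dashrightarrow Y$, up to birational equivalence. We put
$V_k:=\K.dk\subset V$, and denote by $\omega_k$ a generator of $\det V_k$.
Notice that $k=\{g\in\K\ \vert\ dg\in V_k\}$.

Let $E\subset X$ be a prime divisor. `Coordinates at $E$' are elements
$x_1,\dots,x_n$ of the local ring $\sO_{X,E}$ such that $x_1$ is a
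uniformiser, and $x_2,\dots,x_n$ restrict to a transcendence basis of
$\C(E)$. Put $\epsilon_I:=1$ if $1\in I$, and $\epsilon_I:=0$ otherwise.

\begin{definition}
For a form $\omega=\sum c_I.dx_I$, let:
$$v_E(\omega):=\min_I\{\ord_E(c_I)+\epsilon_I.a_E\},\qquad
D(\omega):=\sum_Ev_E(\omega).E.$$
We say that $\omega$ is psef if $D(\omega)$ is.
\end{definition}

The function $v_E$ does not depend on the coordinates, because
$v_E(d(ux_1))\ge a_E$ for any unit $u$. The definition makes sense on any
normal variety. We have $D(g\omega)=D(\omega)+{\rm div}(g)$, and
$D(\omega)=K_X+\Delta$ if $p=n$.

At the generic point of $E$, the locally free sheaf
$S^m\Omega^p(X\vert\Delta)$ consists, by definition, of the sums of monomials
$c.dx_{I_1}\cdots dx_{I_m}$ with $\ord_E(c)+a_E\sum_l\epsilon_{I_l}\ge0$.
By Gauss' lemma, it contains $g.\omega^m$ iff $\ord_E(g)+m.v_E(\omega)\ge0$.
So $L_m=\sO_X(\lfloor mD(\omega)\rfloor)$ if $\omega$ spans $L$ generically.
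Therefore:

$\bullet$ $\kappa_{++}$ and $\nu_{++}$ are the suprema of
$\kappa(D(\omega))$ and $\nu(D(\omega))$ over the forms of positive degree.

$\bullet$ In the situation of (S), $D(\omega).H^{n-1}\le0$ for every form
$\omega$ and every ample $H$.

\medskip

Let $f:X\to Y$ be a holomorphic fibration onto a projective manifold. Its
`orbifold base' $(Y\vert\Delta_Y)$, $\Delta_Y=\sum a_G.G$, is defined by:
\begin{equation}\label{base}
1-a_G:=\max_{f(E)=G}\frac{1-a_E}{t_E},\qquad t_E:=\ord_E(f^*G).
\end{equation}
We call $f$ `neat' if $(Y\vert\Delta_Y)$ is smooth, and if $a_E=1$ whenever
$f(E)$ has codimension at least $2$. A `modification' of $(X\vert\Delta)$ is
a log-resolution, equipped with the strict transform of $\Delta$ plus the
reduced exceptional divisor. It is itself a neat fibration, with orbifold
base $(X\vert\Delta)$. Any rational fibration becomes neat on a modification,
after blowing up $Y$: by flattening and resolution, one arranges that the
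discriminant lies in a simple normal crossings divisor, and that the
$f$-exceptional divisors are exceptional over the initial $X$.

The equality for $\kappa$ in the next lemma is due to Campana \cite{Ca11}.

\begin{lemma}\label{pull}
Let $f$ be neat, and let $\eta$ be a form on $(Y\vert\Delta_Y)$. Then
$D(f^*\eta)$ and $D(\eta)$ have the same $\kappa$ and the same $\nu$.

In particular, modifications preserve $\kappa(D(\omega))$ and
$\nu(D(\omega))$, and $\kappa_+\le\kappa_{++}\le\nu_{++}$.
\end{lemma}

{\bf Proof:} We compare $D(f^*\eta)$ and $f^*D(\eta)$ along a prime divisor
$E\subset X$. Let $k:=\C(Y)$ and $d:=\dim Y$.

$\bullet$ If $f(E)=Y$, a transcendence basis of $k$ can be included among
$x_2,\dots,x_n$. Both coefficients are then zero.

$\bullet$ If $f(E)=G$ is a divisor, write $\eta$ in the exterior basis
deduced from $\frac{dy_1}{y_1},dy_2,\dots,dy_d$, with coefficients $c_I$, the
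$y_i$ being coordinates at $G$. We can take $x_i=y_i$ for $2\le i\le d$.
Since $\frac{dy_1}{y_1}-t_E\frac{dx_1}{x_1}$ is regular at $E$, we can
replace $\frac{dx_1}{x_1}$ by $\frac{dy_1}{y_1}$ when computing $v_E$. Thus:
\begin{align*}
v_E(f^*\eta)&=\min_I\{t_E\ord_G(c_I)-\epsilon_I(1-a_E)\},\\
t_E.v_G(\eta)&=\min_I\{t_E\ord_G(c_I)-\epsilon_I\,t_E(1-a_G)\}.
\end{align*}
The first number is at least the second. They are equal for a divisor
$E=E_G$ at which the maximum in \eqref{base} is attained.

$\bullet$ Otherwise, $a_E=1$. Let $h$ be a local equation, at the generic
point of $f(E)$, of the divisor of $\eta$ computed for
$\lceil\Delta_Y\rceil$. This divisor is integral, and at least $D(\eta)$. The
form $\eta/h$ is logarithmic, hence so is its pull-back. Thus
$v_E(f^*\eta)\ge\ord_E(h)\ge\ord_E(f^*D(\eta))$.

Hence $D(f^*\eta)\ge f^*D(\eta)$, which gives one inequality, for both
$\kappa$ and $\nu$.

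Conversely, fix a divisor $A$ on $X$, and a $k$-basis
$s_1,\dots,s_\rho\in\K$ of its sections on the generic fibre of $f$. We claim
that there are constants $b_G$, almost all zero, such that, for $E=E_G$ and
all $c_i\in k$:
\begin{equation}\label{norms}
\min_i\ord_G(c_i)\ge\frac1{t_E}\ord_E\Big(\sum c_is_i\Big)-b_G.
\end{equation}
For almost all $G$, we have $t_E=1$, and the $s_i$ restrict to functions on
$E$ which are linearly independent over $\C(G)$. We then take $b_G=0$. For the
other $G$, let $\hat\sO$ be the completion of $\sO_{Y,G}$, and $\hat k$ its
fraction field. The scheme $X\times_Y{\rm Spec}\,\hat\sO$ is integral,
because the generic fibre of $f$ is geometrically integral. Its local ring at
$E$ is a discrete valuation ring with uniformiser $x_1$. So
$\frac1{t_E}\ord_E$ defines a norm on $\bigoplus\hat k.s_i$, and
\eqref{norms} is the equivalence of norms over the complete field $\hat k$.

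Any section of $mD(f^*\eta)+A$ can be written $\sum c_is_i$, since
$D(f^*\eta)$ is vertical. By \eqref{norms} and the equality along $E_G$, the
$c_i$ are sections of $mD(\eta)+B$, where $B$ does not depend on $m$. Thus
$h^0(mD(f^*\eta)+A)\le\rho.h^0(mD(\eta)+B)$. When $A=0$, we can take $\rho=1$,
$s_1=1$ and $B=0$. $\square$

\begin{remark}
The coefficient $1$ on exceptional divisors was used only to obtain
$D(f^*\eta)\ge f^*D(\eta)$. This inequality holds for any orbifold morphism
in the sense of \cite{Ca11}, since these pull back the sheaves $S^m\Omega^p$.
Lemma \ref{pull}, and with it Theorem \ref{main}, thus applies also to the
neat orbifold morphisms used as models in \cite{Ca10}.
\end{remark}

\begin{lemma}\label{res}
Let $f:X\to Y$ be a holomorphic fibration, let $k:=\C(Y)$, and let $\omega$
be a $p$-form.

1. On the general orbifold fibre $X_y$, there is a form $\omega_y$ such that
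$D(\omega)_{\vert X_y}\le D(\omega_y)$. It has positive degree, unless
$\omega\in\wedge^pV_k$. (Here $X$ and $Y$ need only be normal.)

2. If $\omega\in\wedge^pV_k$ is psef, then $\omega=g.f^*\eta$, for some
$g\in\K$ and some form $\eta$ on $Y$.
\end{lemma}

{\bf Proof:} Complete a transcendence basis $y_1,\dots,y_d$ of $k$ to one of
$\K$, by functions $z_j$. Write $\omega=\sum dy_I\wedge\omega_I$, where the
$\omega_I$ involve only the $dz_j$. At a horizontal divisor $E$, we use
coordinates which include the $y_i$.

1. Choose $I$ of minimal cardinality with $\omega_I\ne0$, and put
$\omega_y:=\omega_{I\vert X_y}$. Then
$\omega':=dy_{I^c}\wedge\omega=\pm dy_1\wedge\dots\wedge dy_d\wedge\omega_I$.
In our coordinates, we read that $v_E(\omega)\le v_E(\omega')$, and that
$D(\omega')_{\vert X_y}=D(\omega_y)$. If $\omega_y$ has degree $0$, all
$\omega_I$ are functions.

2. The $\omega_I$ are now functions, and we may assume that one of them is
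$1$. Then $v_E(\omega)=\min_I\ord_E(\omega_I)\le0$ for $E$ horizontal. Being
psef, $D(\omega)_{\vert X_y}$ must vanish. The $\omega_I$ thus have no pole
on $X_y$, and so lie in $k$. $\square$

\section{\bf The pseudo-effective case.}

This case is treated, as in \cite{Ca10}, by means of the Iitaka fibration.

\begin{proposition}\label{psef}
If $K_X+\Delta$ is psef, then $\nu_{++}(X\vert\Delta)=\kappa(X\vert\Delta)$.
\end{proposition}

{\bf Proof:} Let $n>0$. By (A), $d:=\kappa(X\vert\Delta)\ge0$. We have to
show that $\nu(D)\le d$ for $D=D(\omega)$, and may assume that $d<n$. After a
modification, the Iitaka fibration of $K_X+\Delta$ is holomorphic. Its base
has dimension $d$, and its general fibre $(F\vert\Delta_F)$ has $\kappa=0$.
So (M) gives $s:F\dashrightarrow F'$ with $K_{F'}+\Delta_{F'}$ nef, and hence
numerically trivial, by (A).

Embed $F'$ in a projective space. By \ref{res}(1) and (S), $s_*(D_{\vert F})$
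has degree at most $0$. Fix a divisor $A$ on $X$, and a point $x\in F$ where
$s$ is a local isomorphism. Let $mD$ be integral. The multiplicity of an
effective divisor of $F'$ at $s(x)$ is at most its degree. A nonzero section
of $(mD+A)_{\vert F}$ therefore vanishes at $x$ to order at most
$\deg s_*(A_{\vert F})$. So $h^0(F,mD+A)\le b$, with $b$ independent of $m$.

Filter now $H^0(X,mD+A)$ by the order of vanishing along $F$. This order is
$O(m)$, again because multiplicities are bounded by degrees. The conormal
bundle of $F$ is trivial of rank $d$, so the graded pieces of order at most
$j$ have total dimension at most $b\binom{j+d}{d}$. Hence
$h^0(mD+A)=O(m^d)$. $\square$

\section{\bf Descent of pseudo-effective forms.}

We assume in this section that $K_X+\Delta$ is not psef, and prove:

\begin{proposition}\label{desc}
There is a subfield $k\ne\K$ such that every psef form lies in
$\wedge^\bullet V_k$.
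\end{proposition}

We start with the curves mentioned in the introduction. The device of
completing a Fano pair to a pair with $c_1=0$ is taken from \cite{Ca10}.

\begin{lemma}\label{curves}
There is a family of irreducible projective curves $C$, covering a dense open
subset of $X$, such that $(K_X+\Delta).C<0$, and $D(\omega).C\le0$ for every
form $\omega$.
\end{lemma}

{\bf Proof:} By (M), we have $s:X\dashrightarrow X'$, and a fibration
$X'\to Z$ whose general fibre $(F\vert\Delta_F)$ is lc and Fano. Let
$C\subset F$ be a general complete intersection curve, for a fixed very ample
divisor on $X'$. As $s^{-1}$ is an open immersion outside a subset of
codimension $2$, which $C$ avoids, we can regard $C$ as a curve in $X$. Its
numerical class does not depend on the choices of $F$ and $C$, and
$(K_X+\Delta).C=(K_F+\Delta_F).C<0$.

By Bertini's theorem, there is an effective $B\sim_\Q-(K_F+\Delta_F)$ such
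that $(F\vert\Delta_F+B)$ is lc. Adding $B$ can only increase the divisor of
a form on $F$. So (S) and \ref{res}(1) give $D(\omega).C\le0$. $\square$

\medskip

We shall measure slopes on $C$. Call `normed space' a finite-dimensional
$\K$-vector space $M$ equipped, for each prime divisor $E\subset X$, with a
function $v_E(\sum c_ie_i)=\min_i\{\ord_E(c_i)+w_i\}$. The basis $(e_i)$ and
the weights $w_i\in\Q$ may depend on $E$, but for almost all $E$ the basis is
a fixed one and the weights are zero. (These are parabolic sheaves, seen in
codimension one.) Thus $V$ is a normed space.

By Gaussian elimination, $(e_i)$ can be chosen to contain a basis of any given
subspace. So subspaces, quotients, tensor products and exterior powers are
normed spaces, and
$$\deg M:=\sum_Ev_E(\tau)\,(E.C),\qquad 0\ne\tau\in\det M,$$
is additive in exact sequences. Call a linear map $\varphi$ `regular' if it
decreases no $v_E$. We then have $\deg\varphi(M)\ge\deg M-\deg\ker\varphi$.

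Let $\mu(M)$ be the supremum of $\deg N/\dim N$ over the subspaces $N\ne0$
of $M$. It is attained, and:
\begin{equation}\label{tensor}
\mu(M\otimes M')\le\mu(M)+\mu(M').
\end{equation}
Indeed, $E.C$ is the degree of the trace of $s_*E$ on the geometric generic
fibre of $X'\to Z$, a normal polarised variety. Take a finite normal cover of
this variety, with function field Galois over $\K$, whose ramification
indices clear the denominators of the weights. On this cover, the conditions
$v\ge0$ define reflexive sheaves, and degrees are multiplied by a constant.
The maximal destabilising subsheaf is unique, hence Galois-invariant, and so
comes from a subspace of $M$. By the Harder-Narasimhan filtration,
\eqref{tensor} thus reduces to \cite[Theorem 3.1.4]{HL}: on a normal polarised
projective variety over an algebraically closed field of characteristic zero,
the tensor product of two slope-semistable sheaves is slope-semistable,
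modulo torsion.

\medskip

{\bf Proof (of \ref{desc}):} By \ref{curves}, $\deg V<0$, and all subspaces
of $V$ have degree at most $0$. Let $W\subset V$ be a subspace of degree $0$
(possibly $W=0$) of maximal dimension. Then $Q:=V/W$ has dimension $q>0$, and
$\mu(Q)=-\delta<0$, by maximality. From \eqref{tensor}, we get:
\begin{equation}\label{neg}
\mu(Q^{\otimes j}\otimes V^{\otimes l})\le-j\delta\qquad(j,l\ge0).
\end{equation}
Let $\sF:=Q^*$ be the space of derivations of $\K$ which annihilate $W$.

\medskip

{\it Step 1: every psef $p$-form $\omega$ lies in $\wedge^pW$.} For $p>0$,
the natural map $\wedge^pV\to Q\otimes V^{\otimes(p-1)}$ is regular, with
kernel $\wedge^pW$. The line $\K.\omega$ has degree $D(\omega).C\ge0$, since
the curves $C$ cover $X$ generically. By \eqref{neg}, it is mapped to zero.

\medskip

{\it Step 2: $\sF$ is closed under the Lie bracket.} We must show that the
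$\K$-linear map $\beta:W\to\wedge^2Q\subset Q^{\otimes2}$ induced by
$\theta\mapsto d\theta$ vanishes. Let us check that it is regular.
Multiplying $\theta$ by a power of $x_1$, we may assume that
$0\le v_E(\theta)<1$. If $v_E(\theta)=0$, then $\theta$ is holomorphic at $E$
(logarithmic, if $a_E=1$), and so is $d\theta$. Otherwise $v_E(\theta)=a_E$,
and $\theta=g.dx_1+x_1\theta'$ with $g,\theta'$ holomorphic at $E$. Then
$d\theta=(dg-\theta')\wedge dx_1+x_1d\theta'$ has $v_E\ge a_E$.

Thus $\deg\beta(W)\ge\deg W-\deg\ker\beta\ge0$, and $\beta=0$, by
\eqref{neg}.

\medskip

{\it Step 3: $W=V_k$, for the subfield $k:=\{g\in\K\ \vert\ dg\in W\}$.} Let
$e$ be the transcendence degree of $\K$ over $k$. Since $V_k\subset W$, it is
enough to show that $e\le q$.

Let $H$ be a very ample divisor on $X$, and let
$s_1,\dots,s_N\in H^0(X,mH)\subset\K$ be a maximal family linearly
independent over $k$. Considering the monomials in $e$ affine coordinates
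which are algebraically independent over $k$, we see that
$N\ge\binom{m+e}{e}$. Equip $\K^N$ with its standard basis and zero weights,
and filter it by:
$$M_j:=\Big\{c\in\K^N\ \Big\vert\ \sum_ic_i.\xi_1\cdots\xi_l(s_i)=0
\text{ for all }0\le l<j\text{ and }\xi_1,\dots,\xi_l\in\sF\Big\}.$$

The intersection of the $M_j$ is zero. Indeed, by Leibniz' rule, it is stable
under the coordinatewise action of $\sF$. If it is nonzero, take in it a
vector $c\ne0$ of minimal support, with one entry equal to $1$. Then
$\xi(c)=0$ for all $\xi\in\sF$. So $c\in k^N$ and $\sum c_is_i=0$, a
contradiction.

For $c\in M_j$, put
$\sigma_j(c)(\xi_1,\dots,\xi_j):=\sum_ic_i.\xi_1\cdots\xi_j(s_i)$. Shorter
products of derivations contribute zero. This expression is therefore
$\K$-multilinear and, by Step 2, symmetric. So $\sigma_j$ embeds
$M_j/M_{j+1}$ in the symmetric part of $Q^{\otimes j}$, and
$n_j:=\dim M_j/M_{j+1}\le\binom{j+q-1}{q-1}$.

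Let $h$ be a local equation of $H$ at $E$. By Leibniz' rule, replacing the
$s_i$ by $h^ms_i\in\sO_{X,E}$ multiplies $\sigma_j(c)$ by $h^m$. If
$v_E(c)=0$, then $h^m\sigma_j(c)$ thus takes values in $\sO_{X,E}$ on the
lattice $\sF\cap T_{X,E}$. The dual lattice is the image of $\Omega^1_{X,E}$
in $Q$, on which $v_E\ge0$. Hence $v_E(\sigma_j(c))\ge v_E(c)-m\ord_E(H)$ for
all $c\in M_j$. Together with \eqref{neg}, this gives:
$$0=\deg\K^N=\sum_j\deg(M_j/M_{j+1})\le\sum_jn_j\,(mH.C-j\delta).$$
So $\sum j.n_j\le\gamma mN$, with $\gamma:=(H.C)/\delta$. As $\sum n_j=N$, the
indices $j\le2\gamma m$ account for at least half of $N$. Therefore:
$$\binom{m+e}{e}\le N\le2\binom{\lfloor2\gamma m\rfloor+q}{q}=O(m^q),$$
and $e\le q$. Finally, $k\ne\K$ because $W\ne V$. $\square$

\begin{remark}
Step 2 is Miyaoka's slope argument, whose orbifold form appears in
\cite{CP15}. Step 3 is a version of the algebraicity criterion of Bost
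\cite{Bo} and Bogomolov-McQuillan \cite{BM}, see also \cite{CP19}. We have
arranged their count of jets as a Wronskian argument, which produces the
first integrals directly. For another use of Wronskians in this question,
see \cite{Et}.
\end{remark}

\section{\bf The rational quotient.}

\begin{proposition}\label{field}
There is a unique subfield $k=k(X\vert\Delta)$ such that $\omega_k$ is psef,
and every psef form lies in $\wedge^\bullet V_k$. If $(R\vert\Delta_R)$ is
the orbifold base of a neat model of the corresponding fibration, then:
$$\nu_{++}(X\vert\Delta)=\kappa_{++}(X\vert\Delta)=\kappa_+(X\vert\Delta)
=\kappa(R\vert\Delta_R).$$
\end{proposition}

{\bf Proof:} If $k$ has these two properties, and if $\omega_{k'}$ is psef,
then $V_{k'}\subset V_k$, and so $k'\subset k$. This gives uniqueness.

We prove existence by induction on $n$. If $K_X+\Delta$ is psef, take $k=\K$.
Otherwise, let $f:X\to Y$ be a neat model of the fibration given by
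\ref{desc}. By \ref{res}(2) and \ref{pull}, the psef forms of
$(X\vert\Delta)$ are, up to factors in $\K$, exactly the pull-backs of those
of $(Y\vert\Delta_Y)$. Since $\dim Y<n$, we can take
$k:=k(Y\vert\Delta_Y)$.

The same two lemmas, applied to $X\to R$, show that
$\nu_{++}(X\vert\Delta)=\nu_{++}(R\vert\Delta_R)$, and that $K_R+\Delta_R$ is
psef. So, by \ref{psef}:
$$\nu_{++}(X\vert\Delta)=\kappa(R\vert\Delta_R)\le\kappa_+(X\vert\Delta)
\le\kappa_{++}(X\vert\Delta)\le\nu_{++}(X\vert\Delta).\quad\square$$

It remains to recognise $R$ as $R^*$. The next lemma takes the place of
$C_{n,m}^{orb}$. It is usually deduced from weak positivity. The perturbation
in its proof is familiar from the study of log Fano pairs (compare
\cite{Zh}).

\begin{lemma}\label{add}
Let $(Y\vert\Delta_Y)$ be a smooth orbifold, $g:Y\to R$ a holomorphic
fibration, and $k:=\C(R)$. If $\omega_k$ is psef on $(Y\vert\Delta_Y)$, and
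if $K_Y+\Delta_Y$ is psef on the general fibre of $g$, then $K_Y+\Delta_Y$ is
psef.
\end{lemma}

{\bf Proof:} Assume not. Let $A$ be a general very ample divisor on $R$. For
small rational $\varepsilon>0$, the orbifold
$(Y\vert\Delta_Y+\varepsilon g^*A)$ is smooth, and its canonical divisor is
still not psef. Let $C$ be the curves which \ref{curves} attaches to it. The
form $\omega_k$ is divisible by the differential of any local equation of
$A$. Its divisor for the new orbifold is therefore
$D(\omega_k)+\varepsilon g^*A$, and:
$$0\ge D(\omega_k).C+\varepsilon\,g^*A.C\ge\varepsilon\,g^*A.C.$$
So the curves $C$ lie in the fibres of $g$. They cover a dense open subset of
the general fibre, and $(K_Y+\Delta_Y).C<0$. This contradicts the second
hypothesis. $\square$

\medskip

{\bf Proof (of Theorem \ref{main}):} Let $r:X\to R$ be a neat model of some
fibration, and $k:=\C(R)$. In view of \ref{field}, we only have to show that
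$r$ has the properties 1 and 2 iff $k=k(X\vert\Delta)$. By \ref{pull} and
(A), property 2 means that $\omega_k$ is psef.

Assume 1 and 2. By \ref{field}, the general fibre $X_y$ has
$\nu_{++}=\kappa_+=-\infty$, and so has no psef form of positive degree. If
$\omega$ is psef, so is the form $\omega_y$ of \ref{res}(1), which thus has
degree $0$. Hence $\omega\in\wedge^\bullet V_k$, and $k=k(X\vert\Delta)$.

Assume conversely that $k=k(X\vert\Delta)$. We have to prove 1. Let $\bar k$
be the algebraic closure of $k$. Our data are defined over a countable field.
So every general fibre over $R$ is obtained from the geometric generic fibre
by a field isomorphism $\bar k\cong\C$. Such an isomorphism preserves
dimensions of spaces of sections, and we pass freely between the two fibres.

Apply \ref{field} to $(X_{\bar k}\vert\Delta_{\bar k})$. By uniqueness, the
resulting subfield $\ell\subset\K\otimes_k\bar k$ is stable under
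${\rm Gal}(\bar k/k)$. Thus $\ell=k'\otimes_k\bar k$, for a subfield $k'$ with
$k\subset k'\subset\K$. After a modification of $X$, which changes neither $k$
nor $\ell$, we have $r=g\circ f$, where $f:X\to Y$ is neat, $\C(Y)=k'$, and
$g:Y\to R$ is holomorphic.

The map $X_{\bar k}\to Y_{\bar k}$ is again neat, and its orbifold base is
the restriction of $(Y\vert\Delta_Y)$, by \eqref{base}. Since $\omega_\ell$ is
psef on $X_{\bar k}$, Lemma \ref{pull} shows that $K_Y+\Delta_Y$ is psef on
$Y_{\bar k}$, hence on the general fibre of $g$. The same lemma shows that
$\omega_k$ is psef on $(Y\vert\Delta_Y)$. By \ref{add}, $K_Y+\Delta_Y$ is
psef, and so $\omega_{k'}$ is psef on $(X\vert\Delta)$. This forces $k'=k$,
that is: $\ell=\bar k$. By \ref{field}, the geometric generic fibre of $r$,
and so its general fibre, has $\kappa_+=-\infty$. $\square$

\end{document}
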